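# Equivariant $\mathcal D$-modules on alternating 3-tensors in seven and eight variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present the category of $\mathrm{GL}_n$-equivariant coherent $\mathcal D$-modules on $\bigwedge^3\mathbb C^n$, for $n=7$ and $n=8$, by an explicit quiver with relations. There are 14 simple objects for $n=7$, and the representation type is finite. There are 40 for $n=8$, and the representation type is wild. We also determine the Fourier transform on the blocks with trivial central character, and the socle series of local cohomology along the invariant hypersurface.

## 1. Introduction

Let $V$ be a complex vector space of dimension $n\in\{7,8\}$, and put $X=\bigwedge^3V$ and $G=\mathrm{GL}(V)$. The group $G$ has 10 orbits on $X$ when $n=7$, and 23 when $n=8$ [Gu, Dj]. Since $X$ is the degree one part of a grading of the Lie algebra $E_n$, each orbit has a nilpotent type (see [MS, §5]).

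We name orbits by their dimensions, and use an asterisk to break ties. In the table, $ijk$ stands for $e_i\wedge e_j\wedge e_k$, and $\Gamma$ is the component group of the stabilizer in $G/\mu_3$, left blank when trivial.

| $n=7$ | $n=8$ | type | representative $T$ | $\Gamma$ |
|---|---|---|---|---|
| 0 | 0 | 0 | 0 | |
| 13 | 16 | $A_1$ | 123 | |
| 20 | 25 | $2A_1$ | 123+145 | |
| 21 | 28 | $3A_1$ | 123+145+167 | |
| 25 | 31 | $3A_1$ | 123+145+246 | |
| 26 | 32 | $A_2$ | 123+456 | $S_2$ |
| 28 | 35 | $4A_1$ | 123+145+167+246 | |
| 31 | 38 | $A_2+A_1$ | 123+456+147 | $S_2$ |
| 34 | 41 | $A_2+2A_1$ | 123+456+147+257 | |
| 35 | 42 | $A_2+3A_1$ | 123+456+147+257+367 | |
| | 40 | $A_2+2A_1$ | 123+456+147+158 | |
| | 41* | $A_3$ | 123+456+178 | |
| | 43 | $A_2+3A_1$ | 123+456+147+257+158 | |
| | 44 | $2A_2$ | 123+456+147+258 | $S_2$ |
| | 46 | $2A_2+A_1$ | 123+456+147+258+168 | |
| | 47 | $A_3+A_1$ | 123+456+178+247 | |
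| | 48 | $D_4(a_1)$ | 134+256+178+278 | $S_3$ |
| | 48* | $2A_2+2A_1$ | 123+456+147+258+168+267 | |
| | 50 | $A_3+2A_1$ | 123+456+178+247+268 | |
| | 52 | $D_4(a_1)+A_1$ | 134+256+178+278+357 | $S_3$ |
| | 53 | $A_3+A_2$ | 123+456+178+247+358 | $S_2$ |
| | 55 | $A_3+A_2+A_1$ | 123+456+178+247+358+268 | |
| | 56 | $D_4(a_1)+A_2$ | generic | $S_2$ |

Let $S=\mathbb C[X]$. The complement of the dense orbit is defined by a semi-invariant $f$, of degree 7 for $n=7$ and of degree 16 for $n=8$. We write $\operatorname{mod}_G(\mathcal D_X)$ for the category of equivariant coherent $\mathcal D$-modules.

Lőrincz and Perlman [LP1] described this category for $n=6$. Later work covers the rest of the subexceptional series [LWe] and $2\times2\times n$ hypermatrices [LP2]. The spherical cases, which include vectors and skew-symmetric matrices, are in [LWa]. Among the representations $\bigwedge^k\mathbb C^n$ with $k\le n/2$ that have finitely many orbits, the two treated here are the ones that remained.

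We call a module *principal* if the scalars $\mu_3$ act trivially on it. A principal simple is labelled by its orbit. We add a prime for the sign representation of $\Gamma$, and a double prime for the two-dimensional representation of $S_3$. We write $D_x$ for these simples when $n=7$, and $L_x$ when $n=8$.

**Classification of Simple Modules.** *For $n=7$ there are 14 simples: twelve principal ones and $S_f\cdot f^{\pm1/3}$. The Fourier transform $\mathcal F$ exchanges*
$$(0,35),\ (13,34),\ (26',31'),\ (20,31),\ (21,26),\ (25,28).$$

*For $n=8$ there are 40 simples: 32 principal ones, and the composition factors of the four modules $S_f\cdot f^a$ with $a=\pm\frac16,\pm\frac13$, each of which has length two. The Fourier transform exchanges $32'$ and $52'$, fixes $48'$, and exchanges vertices in corresponding positions of the two diagrams below.*

In what follows, an edge stands for a pair of opposite arrows.

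**Theorem on Quiver Structure.** *There is an equivalence $\operatorname{mod}_G(\mathcal D_X)\cong\operatorname{rep}(Q,I)$, where $(Q,I)$ is as follows.*

*(1) For $n=7$, the quiver has two isolated vertices and the three components*

```
35---34---31'---26'---13---0        31---26---25        28---21---20
```

*The relations are all 2-cycles, and all paths of length two in the two short components.*

*(2) For $n=8$, the vertices $32'$, $48'$ and $52'$ are isolated. The non-principal simples form four components, each a single edge with both 2-cycles zero. The remaining component is obtained by gluing the following diagrams at 44.*

```
            53'---42                          35----28
            |     |                           |     |
56----55----50----41----38'       0-----31----40----41*---52''
      |     |     |     |               |     |     |     |
      48----47----44'---25----16        32----43----52----53----56'
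          / | \                             / | \
      48''  44  46                        38  44  48*
```

*The relations are quadratic and invariant under $\mathcal F$. The paths $47,44,43$ and $43,44,47$ are zero. The relations in the left diagram are these.*

- *(i) In each of the squares $\{55,50,47,48\}$, $\{50,41,44',47\}$ and $\{53',42,41,50\}$, the two paths from any corner to the opposite corner are equal.*
- *(ii) The four 2-cycles at 41 are equal. The five 2-cycles at 47 that avoid 50 are equal.*
- *(iii) The following paths and their reverses occur in no relation:*
$$\begin{gathered}(56,55,50),\ (56,55,48),\ (55,50,41),\ (42,41,38'),\ (41,38',25),\ (41,44',25),\\ (47,44',25),\ (44',25,16),\ (48,47,44),\ (48,47,44'),\ (48'',47,46).\end{gathered}$$
- *(iv) All other paths of length two are zero.*

For $n=7$ the representation type is finite, since each component is a quotient of a doubled chain with zero 2-cycles [LWa, Theorem 2.13]. For $n=8$ it is wild: keeping only the arrows into 47 gives the six-subspace quiver.

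**Theorem on Local Cohomology.** *For $n=7$, the module $H^1_f(S)$ is uniserial with factors $D_{34},D_{31'},D_{26'},D_{13},D_0$, starting from the socle. For $n=8$, the socle layers are*
$$\begin{aligned}H^1_f(S):&\quad L_{55},\ \ L_{50}\oplus L_{48},\ \ L_{47}\oplus L_{41},\ \ L_{44'},\ \ L_{25},\ \ L_{16};\\ S_f\sqrt f:&\quad L_{56'},\ \ L_{53},\ \ L_{52},\ \ L_{43}\oplus L_{41^*},\ \ L_{40}\oplus L_{32},\ \ L_{31},\ \ L_0.\end{aligned}$$

We do not compute local cohomology with support in the smaller orbit closures, nor the characters of the simples.

The arrows of $Q$ depend only on intersection cohomology stalks. Lusztig [Lu2] gave an algorithm for these, which Ciubotaru [Ci] carried out in types $G_2$ and $F_4$. The main difficulty lies in the relations, which we obtain from Yoneda products in the equivariant derived category. Several ideas are borrowed:

- The passage from purity to quadratic relations follows [BGS]; compare the formality theorem of [An].
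- Filtering extension groups by orbits goes back to [CG, Ch. 8] and [Ka].
- Combining the Fourier transform with direct images from homogeneous bundles is standard; see [Lu1, LP2].

Section 2 sets up these tools. Sections 3 and 4 treat $n=7$ and $n=8$, and Section 5 deduces the statement on local cohomology.

## 2. Preliminaries

### 2.1. Stalks and extensions

We pass to perverse sheaves by the Riemann–Hilbert correspondence. All $\operatorname{Ext}$ groups are taken in the equivariant derived category.

The category splits according to the character of $\mu_3$. Suppose a set of indices meets each monomial of $T$ exactly once. The cocharacter with weight $-2$ on that set and $1$ elsewhere then fixes $T$, and its image contains $\mu_3$. Such a set exists for every representative except those of the dense orbits and, for $n=8$, of $42$ and $48^*$. Only these orbits can carry non-principal local systems.

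For a principal simple $x$, let $O_x$, $T_x$, $d_x$ and $\mathcal L_x$ be its orbit, representative, dimension and local system. Each $\mathcal L_x$ is orthogonal. Write $y<x$ if $O_y$ lies in the boundary of $O_x$. In that case let $m_k(y,x)$ be the multiplicity of $\mathcal L_y$ in $\mathcal H^{-d_y-k}(x)|_{O_y}$; otherwise put $m_k(y,x)=0$.

We use two results of Lusztig on graded Lie algebras [Lu1]. The stalks of $x$ are pure, and they vanish in degrees not congruent to $d_x$ modulo 2.

A graded $\mathfrak{sl}_2$-triple through $T$ gives a transversal slice at $T$. It also gives a cocharacter, central in a Levi subgroup of the stabilizer, that contracts this slice.

**Lemma 2.1.** *We have $\dim\operatorname{Ext}^1(x,y)=m_1(x,y)+m_1(y,x)$, and*
$$\dim\operatorname{Ext}^2(x,y)=\sum_z m_1(z,x)m_1(z,y)+m_2(x,y)+m_2(y,x)+\dim H^2_G(O_x,\mathcal L_x\otimes\mathcal L_y),$$
*where the last term is present only if $O_x=O_y$. With the simples normalized to weight zero, $\operatorname{Ext}^k(x,y)$ is pure of weight $k$.*

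*Proof.* Filter $X$ by orbits. An orbit $i:G/H\hookrightarrow X$ contributes
$$\big(H^\bullet(BH^\circ)\otimes\operatorname{Hom}(\mathcal H^\bullet i^*x,\mathcal H^\bullet i^!y)\big)^{H/H^\circ}.$$
This is pure and lies in degrees congruent to $d_x+d_y$, so the spectral sequence degenerates. The support conditions and self-duality give the terms in degrees 1 and 2. ∎

We call $x$ and $y$ *adjacent* if $\operatorname{Ext}^1(x,y)\neq0$. Their orbits are then comparable and have dimensions of opposite parity, so we may speak of upper and lower neighbours.

Put $\lambda(x)=\sum_zm_1(z,x)^2$ and $r(x)=\dim H^2_G(O_x)$. Since $\mathcal F$ is an autoequivalence of the equivariant derived category, Lemma 2.1 gives
$$\lambda(x)+r(x)=\lambda(\mathcal Fx)+r(\mathcal Fx)\tag{2.1}$$
whenever both local systems have rank one. The contracting cocharacter shows that $r\geq1$ on every non-dense orbit.

### 2.2. Products

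All nonzero groups $\operatorname{Ext}^1$ will turn out to be one-dimensional. For a path $x_0,\dots,x_k$, let $\langle x_0,\dots,x_k\rangle\in\operatorname{Ext}^k(x_0,x_k)$ be the product of generators. We write $\doteq$ for equality up to a nonzero scalar. Verdier duality reverses products.

We call $\langle x,z,y\rangle$ a *valley* if $z<x$ and $z<y$. We call $\langle x,y,x\rangle$ a *loop* at $x$.

**Lemma 2.2.**

*(a) The valleys from $x$ to $y$ are linearly independent. They span the kernel of the restriction of $\operatorname{Ext}^2(x,y)$ to the complement of the orbits lying below both $x$ and $y$.*

*(b) Let $y<w<x$ be a path. If the arrow $x\to w[1]$ is nonzero on the $\mathcal L_y$-isotypic part of $\mathcal H^{-d_y-2}(x)|_{O_y}$, then $\langle x,w,y\rangle$ has nonzero restriction to $O_y$.*

*In the remaining parts $\mathcal L_z$ has rank one. For an upper neighbour $y$ of $z$, let $e_y\in H^2_G(O_z)$ be the restriction of $\langle z,y,z\rangle$.*

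*(c) We have $e_y\ne0$. More precisely, let $\tau$ be a central cocharacter of a Levi subgroup of the stabilizer. Then $e_y(\tau)\neq0$ if $\tau$ contracts the slice in $\overline O_y$, and $e_y(\tau)=0$ if $\tau$ fixes that slice pointwise.*

*(d) If $z$ has at most one upper neighbour, the loops at $z$ are linearly independent.*

*(e) Let $z$ be a lower neighbour of $x$ and $y$, and suppose $\langle x,w,y\rangle\doteq\langle x,z,y\rangle$. Then $\langle w,x,z\rangle$ and $\langle w,y,z\rangle$ are nonzero.*

*Proof.* The arrows to and from a lower neighbour $z$ are the projection from $\mathcal H^{-d_z-1}i^*$ onto $\mathcal L_z$ and the inclusion of $\mathcal L_z$ into $\mathcal H^{-d_z+1}i^!$. Hence the valleys through $O_z$ form a basis of the contribution of $O_z$ in Lemma 2.1. This gives (a) and (b).

Part (c) is local hard Lefschetz [BL, §14]. Let $K$ be the perverse restriction of $y$ to the contracted slice $N$, and write $H^\bullet(B\mathbb G_m)=\mathbb C[t]$. Hard Lefschetz on $(N\setminus0)/\mathbb G_m$ says that
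$$t^2:H^{-3}_\tau(N\setminus0,K)\to H^1_\tau(N\setminus0,K)$$
is bijective. Therefore the costalk in degree 1 maps isomorphically onto
$$H^1_\tau(N,K)/t^2H_\tau^{-3}(N,K)=t\,\mathcal H^{-1}(K)_0 .$$
On the $\mathcal L_z$-isotypic part this map is $e_y(\tau)$. If instead $\tau$ acts trivially, both arrows come from non-equivariant classes, and their product has no term in $t$.

Part (d) follows from (a) and (c).

For (e), we have $\langle x,w,y,z\rangle\doteq\langle x,z,y,z\rangle$. This restricts on $O_z$ to $e_y\cdot\langle x,z\rangle$, which is nonzero because $H^\bullet(BH^\circ)$ is a domain. So $\langle w,y,z\rangle\ne0$, and the other product is symmetric. ∎

### 2.3. The relations are quadratic

**Proposition 2.3.** *The principal part of $\operatorname{mod}_G(\mathcal D_X)$ is given by a quiver with quadratic relations. The relations from $x$ to $y$ form the annihilator of the space of linear dependences among the products $\langle x,w,y\rangle$.*

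*Proof.* The category is the module category of a finite-dimensional basic algebra $B$ [LWa, Theorem 3.4]. Pass to $\ell$-adic sheaves in large characteristic as in [BBD, §6]. Frobenius is an autoequivalence fixing the simples, so it induces an automorphism of $B$ fixing the primitive idempotents.

The weights of this automorphism grade $B$. By Lemma 2.1 the arrows have degree one, so the ideal of relations is homogeneous. Its minimal generators are dual to $\operatorname{Ext}^2_B$, which embeds in our $\operatorname{Ext}^2$ [BBD, 3.1.17]. That group is pure of weight two, so the generators are quadratic. Finally, quadratic relations are always dual to the Yoneda product. ∎

We use this in three forms:

- If the products from $x$ to $y$ are independent, all the corresponding paths are zero.
- If they all vanish, there is no relation.
- If they satisfy exactly one dependence, the paths involved in it are nonzero and proportional, and the others are zero.

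### 2.4. Collapsings

Let $P$ be the stabilizer of a partial flag $V_\bullet$, with subscripts denoting dimensions. For a $P$-stable subspace $U\subset X$, put $Z(U)=G\times_PU$. Let $I(U)$ be the direct image on $X$ of its constant perverse sheaf.

More generally, let $U\subset U'$ be $P$-stable, with the unipotent radical acting trivially on $U'/U$. An equivariant perverse sheaf $K$ on $U'/U$ spreads to a perverse sheaf on $Z(U')$, whose direct image we denote by $I(U,U';K)$. We have
$$\mathcal F\,I(U,U';K)=I(U'^\perp,U^\perp;\mathcal FK),\tag{2.2}$$
compatibly with the action of $H^\bullet_G(G/P)$.

Two cases start from a sheaf $K$ on $\bigwedge^3\mathbb C^{n-1}$:
$$\Pi K=I(0,{\textstyle\bigwedge^3}V_{n-1};K),\qquad RK=I(V_1\wedge{\textstyle\bigwedge^2}V,X;K),\qquad \mathcal F\,\Pi=R\,\mathcal F.$$

The *stalk polynomial* of a direct image from a support of dimension $d$ is $\sum_i\mathcal H^{2i-d}_T\,q^i$. Its coefficients are representations of $\Gamma$, and $\epsilon$ denotes the sign character. Put $[k]=1+q+\dots+q^{k-1}$. We also write $[k]\,x$ for the sum of $k$ consecutive even shifts of $x$, placed symmetrically.

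We use the following standard facts.

- If the stalk polynomial at $T_y$ has degree less than $(d-d_y)/2$, no summand has support $\overline O_y$.
- If the direct image is perverse, the coefficient of $q^{(d-d_y-k)/2}$ gives the sum of $m_k(y,\cdot)$ over its summands.
- The stalk polynomial of $\Pi K$ at $T$ is that of $K$ times $[n-\operatorname{rk}T]$. Here $\operatorname{rk}T$ is the least dimension of a subspace $W$ with $T\in\bigwedge^3W$.
- The stalk of $RK$ at $T$ is the cohomology of the space of lines $V_1$, with coefficients in the stalks of $K$ at $T\bmod V_1$.
- On stalks at the origin, $\mathcal F$ exchanges the degrees $k$ and $-k-\dim X$.

The fibres used below are found by linear algebra, and the following observation shortens the work. Except for $48$, $52$ and $56$, the diagonal torus fixing $T$ has distinct weights on $V$. Its fixed points in a fibre are therefore coordinate flags, and a fibre with just one such flag is a point.

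For the same reason, $r$ is the dimension of the space of diagonal cocharacters that fix $T$ and are invariant under the permutations preserving its set of monomials. For $n=8$ this gives
$$r(25)=r(28)=r(31)=r(35)=r(41)=r(43)=r(47)=2,\qquad r(32)=1.\tag{2.3}$$

## 3. The category for seven variables

Write $C_0,C_{10},C_{15},C_{19},C_{20},C_{20'}$ for the simples when $n=6$. By [LP1], $\mathcal F$ exchanges $(C_0,C_{20})$ and $(C_{10},C_{20'})$, and fixes the other two. The local cohomology computed in [LP1, §5] gives their stalk polynomials.

| | 19 | 15 | 10 | 0 |
|---|---|---|---|---|
| $C_{20'}$ | 0 | $q^2$ | $q^2+q^3$ | $q^2+q^3+q^5$ |
| $C_{19}$ | 1 | 1 | 1 | $1+q^9$ |
| $C_{15}$ | | 1 | $[3]$ | $[6]$ |
| $C_{10}$ | | | 1 | $1+q^2+q^3$ |

**Proposition 3.1.** *For $n=7$ the Fourier transform is as stated in the Introduction, and the stalk polynomials are the following. A string of digits lists coefficients, so that $1012$ means $1+q^2+2q^3$.*

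| | 31 | 28 | 26 | 25 | 21 | 20 | 13 | 0 |
|---|---|---|---|---|---|---|---|---|
| $D_{34}$ | $1+\epsilon q$ | 1 | $1+\epsilon q+q^2$ | 101 | 1001 | 1011 | 10111 | 1011101 |
| $D_{31}$ | 1 | 1 | $1+\epsilon q+q^2$ | 101 | 1001 | 1012 | 101221 | 101221211 |
| $D_{31'}$ | $\epsilon$ | 0 | $\epsilon+q+\epsilon q^2$ | 01 | 001 | 01101 | 0111111 | 0111121111 |
| $D_{28}$ | | 1 | | 1 | 1001 | 1001 | 100111 | 1001111111 |
| $D_{26}$ | | | 1 | 1 | | 11 | 1111 | 1111111 |
| $D_{26'}$ | | | $\epsilon$ | 0 | | 001 | 0011101 | 00111121111 |
| $D_{25}$ | | | | 1 | | 11 | 1111 | 1111111001 |
| $D_{21}$ | | | | | 1 | 1 | 111 | 1111111 |
| $D_{20}$ | | | | | | 1 | 112 | 112122101 |
| $D_{13}$ | | | | | | | 1 | 1011101 |

*Proof.* Multiply the polynomials for $n=6$ by $[7-\operatorname{rk}T]$ and apply the decomposition theorem, one orbit at a time. This gives the left column below, together with the rows $13,20,25,26,26'$ of the table.
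$$\begin{aligned}\Pi C_{10}&=[4]D_{13}\oplus D_0,&RC_{20'}&=[4]D_{34}\oplus D_{35},\\ \Pi C_{15}&=[2]D_{20}\oplus[2]^2D_{13},&RC_{15}&=[2]D_{31}\oplus[2]^2D_{34},\\ \Pi C_{19}&=D_{25}\oplus[6]D_0,&RC_{19}&=D_{28}\oplus[6]D_{35},\\ \Pi C_{20}&=D_{26},&RC_0&=D_{21},\\ \Pi C_{20'}&=D_{26'}\oplus D_{20},&RC_{10}&=D_{31'}\oplus D_{31}.\end{aligned}$$

The right column is the Fourier transform of the left, and we identify its terms as follows.

- The complex $RC_0$ contains $D_{21}$, so $\mathcal FD_{26}=D_{21}$.
- The complex $RC_{10}$ comes from a generically two-to-one map onto $\overline O_{31}$, so it contains $D_{31}$ and $D_{31'}$. The transform of $D_{31}$ has a stalk in degree $-4$ at the origin. This holds for $D_{20}$ and not for $D_{26'}$.
- The support of $\mathcal FD_{13}$ contains the dual variety $\overline O_{34}$, and $D_{35}=\mathcal FD_0$. Hence $\mathcal FD_{13}=D_{34}$.
- The remaining simples $D_{25}$ and $D_{28}$ are exchanged, because $\mathcal F$ changes the parity of the stalk at the origin.

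By purity, the stalk polynomials in the right column are additive over strata of $\mathbb P(V)$. The next table gives the weight polynomial of the set of lines $V_1$ for which $T\bmod V_1$ lies in a given orbit.

| $T$ | 0 | 10 | 15 | 19 | 20 |
|---|---|---|---|---|---|
| 0 | $[7]$ | | | | |
| 13 | $[3]$ | $q^3[4]$ | | | |
| 20 | 1 | $q[4]$ | $q^5[2]$ | | |
| 21 | 1 | | $q[6]$ | | |
| 25 | | $[3]$ | $q^3[3]$ | $q^6$ | |
| 26 | | $(1+\epsilon)[3]$ | $[6]-(1+\epsilon)[3]$ | | $q^6$ |
| 28 | | 1 | $q[3]$ | $q^4[3]$ | |
| 31 | | $1+\epsilon$ | $[2]+(1+\epsilon)(q^2+q^3-1)$ | the rest | $q^6$ |

In each row the strata are differences of unions of coordinate subspaces. On the last column, $C_{20'}$ contributes $\epsilon q^6$. The five identities on the right now give the rows $34,31,28,21,31'$, in that order. ∎

*Proof of the Theorem on Quiver Structure for $n=7$.* The edges are read from Proposition 3.1 by Lemma 2.1. Every vertex has at most one upper neighbour, so all 2-cycles vanish by Lemma 2.2(d).

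The table also gives $\operatorname{Ext}^2(35,31')=\operatorname{Ext}^2(34,26')=0$. Together with their Fourier transforms, these show that the long component has no further relations.

Next apply $R$ to the arrow $C_{19}\to C_0[1]$, which is nonzero on the class $q^9$ at the origin. The resulting map $RC_{19}\to D_{21}[1]$ is nonzero on the class $q^9$ at $T_{20}$. That class belongs to $D_{28}$, so $\langle28,21,20\rangle\neq0$ by Lemma 2.2(b). Duality and $\mathcal F$ give the other relations in the short components.

Only the dense orbit carries non-principal local systems. So each nontrivial character of $\mu_3$ gives a semisimple block, whose only simple is $S_ff^{1/3}$ or $S_ff^{-1/3}$. ∎

## 4. The category for eight variables

From now on $n=8$, and we often write $x$ for $L_x$.

### 4.1. The small orbits

**Lemma 4.1.** *We have*
$$\begin{gathered}\Pi D_{35}=L_{42},\quad\Pi D_{34}=L_{41},\quad\Pi D_{31}=L_{38}\oplus L_{32},\quad\Pi D_{31'}=L_{38'}\oplus L_{32'},\\ \Pi D_{28}=L_{35}\oplus L_{25},\quad I({\textstyle\bigwedge^3}V_6)=L_{32},\quad I({\textstyle\bigwedge^2}V_3\wedge V)=L_{31}\oplus L_{25}.\end{gathered}$$
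*Each of $42,41,35,32,31,25$ has $\lambda=1$, and their lower neighbours are $41,38',28,31,0,16$ respectively. Moreover,*
$$m_2(25,41)=m_1(25,32')=0,\qquad m_2(16,38')+m_2(16,32')=1.$$

*Proof.* The stalks of $\Pi D_x$ come from Proposition 3.1, and the fibres of $Z(\bigwedge^3V_6)$ are Grassmannians. The fibres of $Z(\bigwedge^2V_3\wedge V)$ over $25,16,0$ are irreducible of dimensions $3,7,15$. Comparing degrees gives the decompositions, and the numbers $m_k$ for each direct sum. It remains to assign these numbers to summands.

The fibre of $Z(\bigwedge^3V_5)$ over $T_{16}$ is $\mathrm{Gr}(2,5)$. Removing its symmetric part leaves $11211$, so $m_1(16,25)=1$. The stalk of $\Pi D_{28}$ at the origin has degree 16, so $m_1(0,25)=0$. This settles $35$, $31$ and $25$.

Finally, $\Pi D_{26'}$ contains $[2]L_{32'}$. It has stalk zero at $T_{31}$ and stalk $q^2[3]$ at $T_{25}$. If $m_1(25,32')\ne0$, the remainder $q^2$ would have to be symmetric about $q^4$, which is impossible. ∎

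Put $U_{43}=V_2\wedge\bigwedge^2V_7+\bigwedge^2V_2\wedge V$.

**Lemma 4.2.** *We have $I(\bigwedge^2V_4\wedge V)=L_{44}$ and $I(U_{43})=L_{43}\oplus L_{41}$. The lower neighbours of 43 are $40,38,32$, with $\lambda(43)=3$. Also $m_2(31,43)\le1$.*

*Proof.* Let $Z=Z(\bigwedge^2V_4\wedge V)$. The part of $Z\times_XZ$ where $\dim V_4\cap V_4'=k$ is a vector bundle over an orbit of pairs. Its dimension is $32,40,42,42,44$ for $k=0,\dots,4$. Hence $Z$ is a small resolution.

Write $V_7=\ker\xi$. The fibre of $Z(U_{43})$ over $T$ consists of the flags with $T\bmod V_2=0$ and $\iota_\xi T\in\bigwedge^2V_2$. Where $\iota_\xi T\ne0$, the plane $V_2$ is determined by $\xi$. Treating this case and the case $\iota_\xi T=0$ separately gives the following dimensions.

| $T$ | 43 | 41 | 40 | 38 | 35 | 32 | 31 | 28 | 25 | 16 | 0 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| dim | 0 | 1 | 1 | 2 | 3 | 5 | 5 | 6 | 7 | 11 | 17 |

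The fibre over $43$ is a point, and those over $41,40,32,31$ have one top-dimensional component. The fibre over $38$ has two, exchanged by $\Gamma$. The sign character there is accounted for by $L_{41}$. ∎

**Lemma 4.3.** *Away from $\overline O_{28}$, the stalk polynomials of $L_{41^*}$ and $L_{40}$ are as follows.*

| | 40 | 38 | 35 | 32 | 31 |
|---|---|---|---|---|---|
| $L_{41^*}$ | 1 | $1+\epsilon$ | 1 | $(1+\epsilon)[3]$ | $[3]$ |
| $L_{40}$ | 1 | $1+\epsilon$ | $1+q^2$ | $(1+\epsilon)[3]$ | $(1+q^2)[3]$ |

*In particular, 40 is adjacent to $41^*$, $35$ and $31$. Moreover, $m_2(28,40)=1$ and $\langle40,35,28\rangle\ne0$.*

*Proof.* The variety $Z(V_1\wedge\bigwedge^2V+\bigwedge^3V_4)$ resolves $\overline O_{41^*}$. Its fibres over $40,38,35,32,31$ are a point, two points, a point, two planes and a plane.

It maps smoothly to the bundle $V_1\otimes\bigwedge^2(V/V_4)$. The resulting 2-form has rank 2 over $40,38,32$ and vanishes over $35,31$. The Pfaffian quadric cone has stalk polynomial $1+q^2$ at its vertex. Pushing forward gives the table.

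Write $T_{28}=e_1\wedge\omega$. The only line modulo which $T_{28}$ is decomposable is $\mathbb Ce_1$. Hence the slices at $T_{28}$ in $\overline O_{41^*}\supset\overline O_{40}\supset\overline O_{35}$ are the cones over
$$\mathrm{Gr}(3,7)\supset H\supset\mathrm{LG}(3,6),$$
where $H$ is the hyperplane section $\omega^2\wedge\overline T=0$.

The complement of $H$ is an $\mathbb A^4$-bundle over $\mathrm{Sp}_6/(\mathrm{Sp}_4\times\mathrm{Sp}_2)$. It is therefore homotopy equivalent to $\mathbb{HP}^2$, and has no compactly supported cohomology below degree 16. So $H^k(H)=H^k(\mathrm{Gr})$ for $k\le14$.

Along $\mathrm{LG}$, the variety $H$ is transversally the Pfaffian cone. For $k\le12$ we thus get exact sequences
$$0\to H^k(\mathrm{Gr})\to IH^k(H)\to H^{k-4}(\mathrm{LG})\to0.$$
The primitive part of $H^{10}(\mathrm{Gr})$ is zero, and that of $H^6(\mathrm{LG})$ is one-dimensional. Hence $m_2(28,40)=1$, and Lemma 2.2(b) applies. ∎

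### 4.2. Pencils and binary cubics

Consider binary cubics under $\mathrm{GL}_2/\mu_3$. They come from a grading of $G_2$, so Section 2 applies. Let $A,A',A''$ be the simples on the dense orbit, and let $P,N,E$ be the simples with supports of dimensions $3,2,0$.

The homogeneous subbundles of ranks $3,2,1$ over $\mathbb P^1$ collapse to $A\oplus A''$, $P$ and $N\oplus E$. On the orbits of dimensions $3,2,0$, the stalk polynomials of $A''$ are therefore $1,0,q$, and those of $P$ are $1,1,1+q$. Also, $\mathcal F$ fixes $P$ and exchanges $(A,E)$ and $(A'',N)$.

The arrows between $P$ and its neighbours $A,A'',N,E$ are given by restriction to subbundles. Following the classes in $H^0(\mathbb P^1)$ and $H^2(\mathbb P^1)$ shows that $\langle A,P,N\rangle$ and $\langle A'',P,E\rangle$ are nonzero.

**Lemma 4.4.** *The four loops at $P$ satisfy a linear dependence in which every coefficient is nonzero.*

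*Proof.* We have $\dim\operatorname{Ext}^2(P,P)=\lambda+r=2+1$, so there is a dependence. By Lemma 2.2(a) and (c), it involves the loops through both $A$ and $A''$. Applying $\mathcal F$ gives the same conclusion for $E$ and $N$. ∎

**Remark.** The main theorem of [LRW] lists all four 2-cycles at $P$ as relations. That would require $\dim\operatorname{Ext}^2(P,P)\geq4$. By Lemma 4.4, these 2-cycles are instead proportional and nonzero. We do not use that theorem.

**Lemma 4.5.**

*(a) The vertex 47 is adjacent to $48,48'',46,44,44'$ and not to $48'$. The vertex 41 is adjacent to $44'$, with multiplicity one, and not to $48'$. The vertex 43 is adjacent to none of $44',46,48'$.*

*(b) We have $m_2(44,48)=m_2(44',48)=m_2(46,48'')=0$.*

*(c) The products $\langle48,47,46\rangle$, $\langle48'',47,44\rangle$, $\langle48'',47,44'\rangle$, $\langle47,44,43\rangle$ and $\langle47,44',41\rangle$ have nonzero restriction to their last orbit.*

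*(d) On $X\setminus\overline O_{41^*}$, the loops at 47 through $48,48'',46,44,44'$ satisfy a dependence in which every coefficient is nonzero.*

*Proof.* A point of $Z(V_2\wedge\bigwedge^2V)$ gives a pencil of 2-forms on $V/V_2$, whose Pfaffian is a binary cubic. Over $X\setminus\overline O_{41^*}$, every nonzero member of the pencil has rank at least 4. The $4\times4$ Pfaffians are then binary quadrics with no common zero. They generate all cubics, so the Pfaffian map is smooth there.

Over this open set the image consists of six orbits.

| orbit | 48 | 47 | 46 | 44 | 43 | 41 |
|---|---|---|---|---|---|---|
| fibre | point | point | point | two points | point | conic |
| cubic | simple roots | double root | triple root | 0 | 0 | 0 |

The two points over $T_{44}$ are exchanged by $\Gamma$. Pulling back and pushing forward therefore sends
$$A,\ A',\ A'',\ P,\ N,\ E\quad\text{to}\quad L_{48},\ L_{48'},\ L_{48''},\ L_{47},\ L_{46},\ L_{44}\oplus L_{44'}.$$
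There are no further summands. Indeed, the first five images have stalks in degrees at most $-45$ on $O_{43}$ and at most $-43$ on $O_{41}$. The last image has stalk polynomials $1$ and $1+q$ on these orbits.

The small resolution in Lemma 4.2 shows that $L_{44}$ has stalk polynomial 1 on both orbits. So $L_{44'}$ has stalk polynomials $0$ and $q$. Parts (a) and (b) follow.

The arrow $P\to E[1]$ is surjective on stalks, and so is its image under our functor. With Lemma 2.2(b) and the two nonzero products found above, this gives (c). Part (d) is the image of Lemma 4.4. ∎

### 4.3. The Fourier transform and the arrows

We use (2.2) throughout. If a collapsing has dimension $d_x$ and contains $T_x$ in its image, then $L_x$ is a summand of its direct image.

**Proposition 4.6.** *The Fourier transform and the edges between principal simples are as stated in the Introduction.*

*Proof. Step 1: the first pairs.* Transforming $L_0$ and the small resolutions of $42$, $32$ and $44$ gives the pairs $(0,56)$, $(42,28)$, $(32,48)$ and $(44,44)$.

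The complex $RD_{13}=\mathcal FL_{41}$ contains $L_{41^*}$, which gives $(41,41^*)$.

The transform of $I(U_{43})$ is $I(V_1\wedge V_6\wedge V+\bigwedge^3V_6)$, and this contains $L_{47}$. We get $(43,47)$.

The complex $RD_{20}=\mathcal F(L_{38}\oplus L_{32})$ comes from a triple cover of $O_{48}$, given by the roots of the cubic. We get $(38,48'')$.

*Step 2: the orbits 53 and 55.* The complex $RD_{25}=\mathcal F(L_{35}\oplus L_{25})$ comes from an irreducible variety of dimension 53. Its fibre over $T_{53}$ contains the lines $\mathbb Ce_4$ and $\mathbb Ce_5$. Hence $RD_{25}=L_{53}\oplus L_{53'}$.

The complex $\mathcal F(L_{31}\oplus L_{25})=I(\bigwedge^2V_5\wedge V)$ contains $L_{55}$. This gives the pair $(31,55)$.

By (2.1), (2.3) and Lemmas 4.1 and 4.2,
$$\lambda(55),\ \lambda(53),\ \lambda(53'),\ \lambda(41^*)\le2,\qquad\lambda(47)=3.\tag{4.1}$$

Put $U_{53}=\bigwedge^3V_7+\bigwedge^2V_2\wedge V$. If $\operatorname{rk}T=8$, the fibre of $Z(U_{53})$ over $T$ is the set of $[\xi]$ for which $\iota_\xi T$ has rank 2. This is one point for $T_{53}$. For $T_{52}$ it is the three points $e_4^*,e_6^*,e_8^*$, permuted transitively by $\Gamma$.

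So $52$ and $52''$ are the lower neighbours of 53. Since $\mathcal F(35)$ has the lower neighbour $\mathcal F(28)=42$, we obtain the pairs $(25,53)$ and $(35,53')$.

The support of $\mathcal FL_{16}$ contains the dual variety $\overline O_{55}$. By elimination we get $(16,56')$.

*Step 3: the orbit 52.* Consider $RD_{26'}=\mathcal F(L_{38'}\oplus L_{32'})$, which comes from a support of dimension 54. The lines $V_1$ with $\operatorname{rk}(T_{52}\bmod V_1)\le6$ form three disjoint projective lines, one for each point found in Step 2.

On the line $\mathbb P\langle e_1,e_3\rangle$, the tensor $T_{52}\bmod V_1$ lies in the orbit 26 except at $e_1$, where it lies in the orbit 25. Each line thus contributes $H^2_c(\mathbb A^1)$, in degree $-52$. Consequently $RD_{26'}$ is the sum of $L_{52''}$ and one of $L_{52}$, $L_{52'}$.

The transform of $L_{52}$ has a stalk in degree $-4$ at the origin, whereas $\Pi D_{31'}$ has stalks there only in degrees at most $-6$. So the second summand is $L_{52'}$. Since $\mathcal F(52'')$ is adjacent to 25 and $32'$ is not, we obtain $(38',52'')$ and $(32',52')$.

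*Step 4: the remaining simples.* Let $K$ be the intersection complex of the cone of decomposable tensors in $U_{53}/U_{43}=\bigwedge^3(V_7/V_2)$. It is fixed by $\mathcal F$, because the other two simples on this space are exchanged.

The complex $I(U_{43},U_{53};K)$ contains $L_{50}$. Its transform is supported on tensors that are decomposable modulo a line, that is, on $\overline O_{41^*}$. The only simple there not yet matched is 40, which gives $(40,50)$.

Similarly, $I(\bigwedge^2V_4\wedge V+\bigwedge^3V_6)$ contains $L_{52}$. Its transform $I(V_2\wedge V_4\wedge V)$ is supported in $\overline O_{44}$. This gives $(44',52)$.

Only $46$, $48^*$ and $48'$ remain. The simple $\mathcal F(46)$ is adjacent to 43, so it equals $48^*$ by Lemma 4.5(a). Hence $48'$ is fixed.

*Step 5: the edges.* The edges found so far, together with their transforms, exhibit the following lower neighbours.

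| $x$ | 55 | 53 | $53'$ | $41^*$ | 47 |
|---|---|---|---|---|---|
| lower neighbours | $50,48$ | $52,52''$ | $50,42$ | $40,28$ | $46,44,44'$ |

By (4.1), these lists are complete and all multiplicities are one. With Lemmas 4.1 and 4.2, we now know the lower neighbours of every vertex of odd dimension.

Any other edge joins an odd vertex $x$ to a vertex $y$ with $y>x$ and $\mathcal Fy>\mathcal Fx$. Up to $\mathcal F$, dimensions force $x\in\{41,47\}$ and $y\in\{44,44',46,48^*,48',52\}$.

In $E_8$, the operator $(\operatorname{ad}T)^6$ vanishes for type $2A_2+2A_1$ but not for type $A_3$. Therefore
$$O_{41^*}\not\subset\overline O_{48^*},\qquad\text{while}\qquad\overline O_{48^*}\supset O_{46}\cup O_{44}\cup O_{43}.\tag{4.2}$$
This leaves the candidates $(41,44')$, $(41,48')$, $(47,48')$ and $(47,52)$. The last is the transform of $(43,44')$. By Lemma 4.5(a), only the first is an edge. ∎

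### 4.4. The relations

By Proposition 2.3, we must find all linear dependences among products of two arrows. Using $\mathcal F$ and duality, it suffices to consider the left diagram and the path $47,44,43$, up to reversal. Apart from loops, there are 41 such products.

**Step 1: valleys and vanishing groups.** The following products are valleys, so they are nonzero:
$$\begin{gathered}\langle50,47,48\rangle,\ \langle50,47,48''\rangle,\ \langle48,47,48''\rangle,\ \langle55,50,53'\rangle,\\ \langle42,41,50\rangle,\ \langle42,41,44'\rangle,\ \langle50,41,44'\rangle,\ \langle44',25,38'\rangle.\end{gathered}$$
The following are transforms of valleys, so they are nonzero too:
$$\begin{gathered}\langle50,55,48\rangle,\ \langle41,50,47\rangle,\ \langle53',42,41\rangle,\ \langle44',41,38'\rangle,\\ \langle44,47,44'\rangle,\ \langle44,47,46\rangle,\ \langle44',47,46\rangle.\end{gathered}$$

By Lemmas 2.1, 4.1, 4.3 and 4.5(b), the group $\operatorname{Ext}^2$ vanishes for the pairs
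$$(56,50),\ (56,48),\ (42,38'),\ (41,25),\ (48,44),\ (48,44'),\ (48'',46),\ (41^*,31).$$
The last pair is the transform of $(41,55)$. This accounts for all paths in (iii) except $(47,44',25)$ and $(44',25,16)$.

The products $\langle44',25,38'\rangle$ and $\langle44',41,38'\rangle$ are independent. Otherwise Lemma 2.2(e) would contradict $\operatorname{Ext}^2(41,25)=0$.

**Step 2: the three squares.** Lemmas 2.1, 4.2 and 4.3, together with (4.2), show that $\operatorname{Ext}^2$ has dimension at most one for each of
$$(40,32),\quad(43,31),\quad(43,41^*),\quad(40,28),\quad(41^*,35).$$
So, for five of the six diagonals of our squares, the two products are proportional once both are nonzero. The exception is the diagonal $(50,44')$.

*The square $\{55,50,47,48\}$.* Step 1 gives $\langle50,55,48\rangle\doteq\langle50,47,48\rangle$. Lemma 2.2(e) then gives $\langle55,50,47\rangle\doteq\langle55,48,47\rangle\ne0$.

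*The square $\{50,41,44',47\}$.* Step 1 and Lemma 4.5(c) give $\langle47,44',41\rangle\doteq\langle47,50,41\rangle\ne0$. Apply Lemma 2.2(e) to the transformed square, with $z=40$. It shows that $\langle50,47,44'\rangle$ and $\langle50,41,44'\rangle$ are both nonzero. We prove in Step 5 that they are proportional.

*The square $\{53',42,41,50\}$.* We work with its transform. Step 1 and Lemma 4.3 give $\langle40,35,28\rangle\doteq\langle40,41^*,28\rangle\ne0$. It remains to show that $\langle41^*,40,35\rangle\neq0$.

The classes $u=c_1(V_1)$ and $v=c_1(V/V_1)$ act on $L_{41^*}=RD_{13}$ and on $L_{28}=RD_0$. They form a basis of $\operatorname{Ext}^2(28,28)=H^2_G(O_{28})$. The loop $\langle28,41^*,28\rangle$ is the image under $R$ of a class in $H^2(B\mathrm{GL}_7)$, so $e_{41^*}\doteq v$ on $O_{28}$.

The expression $\omega^2\wedge\overline T$ is a section of $V_1^{\otimes2}\otimes\det(V/V_1)$ that does not vanish on $O_{41^*}$. Hence $2u+v$ restricts to zero there. By Lemma 2.2(a),
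$$2u+v=\kappa\,\langle41^*,40,41^*\rangle+\kappa'\langle41^*,28,41^*\rangle$$
for some scalars $\kappa,\kappa'$. Append the arrow to 28. Since $\langle41^*,40,41^*,28\rangle\doteq\langle41^*,40,35,28\rangle$, the vanishing of $\langle41^*,40,35\rangle$ would make $2u+v$ proportional to $v$. This is false.

**Step 3: loops.** Lemma 2.2 shows that the loops are independent at every vertex other than $50$, $47$ and $41$. For the vertex 25, apply the lemma to its transform 53.

*The vertex 50.* We work at its transform 40, whose upper neighbours are $41^*$ and 43. The central cocharacter
$$\tau=(-2,1,1,1,1,-2,1,1)$$
fixes $T_{40}$. It also fixes the slice in $\overline O_{41^*}$, which is spanned by the monomial 178.

The fibre of $Z(U_{43})$ over $T_{40}$ is a line, homogeneous under the stabilizer and fixed pointwise by $\tau$. At the point $V_2=\langle e_1,e_4\rangle$, $\xi=e_7^*$, the normal space to the preimage of $O_{40}$ is spanned by 248 and 348. Both have weight 3, so $\tau$ contracts the slice in $\overline O_{43}$. By Lemma 2.2(c),
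$$e_{41^*}\text{ and }e_{43}\text{ are independent in }H^2_G(O_{40}).\tag{4.3}$$
Hence the four loops are independent.

*The vertex 47.* The dependence in Lemma 4.5(d) holds on all of $X$ by Lemma 2.2(a). To see that it is the only one, it suffices to show that $e_{48}$ and $e_{50}$ are independent on $O_{47}$.

We have $\dim\operatorname{Ext}^2(48,48)=\lambda(32)+r(32)=2$, and the two loops at 48 form a basis. The group $H^2_G(\mathrm{Gr}(2,8))$ acts on $L_{48}$. It injects into $H^2_G(O_{47})$, because $\det\langle e_1,e_4\rangle$ and $\det V$ are independent characters of the stabilizer of $T_{47}$. So the two loops at 48 have independent restrictions to $O_{47}$.

The loop through 47 restricts to $e_{48}$. The loop through 55 restricts to a multiple of $e_{50}$, because Step 2 gives
$$\langle48,55,48,47\rangle\doteq\langle48,55,50,47\rangle\doteq\langle48,47,50,47\rangle.$$

*The vertex 41.* The central cocharacters fixing $T_{41}$ are $(s,s,-2s,s,s,-2s,-2s,t)$. We compute the three classes $e_y$ as linear forms in $s$ and $t$.

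- The slice in $\overline O_{42}$ lies in $\bigwedge^3\langle e_1,\dots,e_7\rangle$, so $e_{42}\doteq s$.
- The slice in $\overline O_{44}$ is modelled on a quotient of $e_8\wedge\bigwedge^2\langle e_1,e_2,e_4,e_5\rangle$, so $e_{44'}\doteq2s+t$.
- Scaling $e_8$ fixes the slice in $\overline O_{35}$ at $T_{28}$, so $\langle28,35,28\rangle\doteq u$. By (2.2), $\langle42,53',42\rangle\doteq c_1(V/V_7)$. Step 2 gives $\langle42,53',42,41\rangle\doteq\langle42,41,50,41\rangle$, so $e_{50}\doteq t$.

These forms are pairwise independent. Hence there is exactly one dependence among the four loops, and it involves those through $42$, $44'$ and $50$. It also involves the loop through $38'$. Otherwise its transform, restricted to $O_{41^*}$, would give $e_{52}=0$.

**Step 4: four further nonzero products.**

*(a) $\langle47,50,53'\rangle\neq0$.* By Step 2,
$$\langle47,50,53',42,41\rangle\doteq\langle47,50,41,42,41\rangle\doteq\langle47,44',41,42,41\rangle.$$
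On $O_{41}$ this equals $e_{42}\cdot\langle47,44',41\rangle$, which is nonzero by Lemma 4.5(c).

*(b) $\langle50,47,46\rangle\ne0$.* Consider the subvariety of $Z(U_{53})$ where the image of $T$ in $\bigwedge^3(V_7/V_2)$ is decomposable. It is smooth over the complement of $\overline O_{43}$.

Its fibre is a point over $50$ and $48^*$, and is empty over $48$. Over $T_{47}$ and $T_{46}$ the fibres are the lines $\mathbb P\langle e_3^*,e_8^*\rangle$ and $\mathbb P\langle e_3^*,e_7^*\rangle$. So near $O_{46}$ it is a small resolution of $\overline O_{50}$.

The class $c_1(V/V_7)$ gives a section of $\mathcal H^{-48}(L_{50})$ that is nonzero on $O_{47}$. The arrow to $L_{47}$ sends it to a nonzero section of the constant sheaf on $O_{47}\cup O_{46}$. Now apply Lemma 2.2(b).

*(c) $\langle44,47,50\rangle\neq0$.* Its transform is $\langle44,43,40\rangle$. In the small resolution $Z(\bigwedge^2V_4\wedge V)$, the preimage of $\overline O_{43}$ is the divisor $\Delta$ where the quadratic form $\xi\mapsto(\iota_\xi T)^2$ on $V_4^\perp$ degenerates.

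The fibre over $T_{40}$ is the line of subspaces $\langle e_1,e_4,e_5,y\rangle$ with $y\in\langle e_2,e_3\rangle$. Along it, the map $V_4^\perp\to\bigwedge^2V_4$ is injective and the form has corank two. So $\Delta$ has a transversal $A_1$ surface singularity there, and is rationally smooth.

Near $O_{40}$, the sheaf $L_{43}$ is therefore the direct image of the constant sheaf on $\Delta$. The arrow from $L_{44}$ is restriction to $\Delta$, which is bijective on $H^2$ of the fibre. Lemma 2.2(b) applies.

*(d) $\langle16,25,38'\rangle\ne0$.* We work with the transform, on the open union of the orbits of dimension at least 52. Let $j$ be the inclusion of the dense orbit, which is affine. Let $M$ be the kernel of $j_!j^*L_{56'}\to L_{56'}$.

The only neighbour of $56'$ is 53. Hence $M$ maps onto $L_{53}$ with kernel supported on $O_{52}$. For a simple $y$ on $O_{52}$, it follows that
$$\operatorname{Ext}^1(53,y)\longrightarrow\operatorname{Ext}^1(M,y)=\operatorname{Ext}^2(56',y)$$
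is surjective. By Lemma 2.2(a), passing to our open set does not change the group on the right.

By Lemma 4.1, this group is nonzero for $y=52''$ or for $y=52'$. Since $52'$ is isolated, $\langle56',53,52''\rangle\neq0$.

**Step 5: the localization $S_f$.** The module $S_f$ is the injective hull of $S=L_{56}$ [LRW, Lemma 2.4]. Its composition factors are therefore counted by the nonzero paths starting at 56.

Let $f^*$ be the dual semi-invariant. The functional equation $f^*(\partial)f^{s+1}=b_f(s)f^s$ shows that $f^*(\partial)$ is not nilpotent on $f^{-k}$ for $k\gg0$. Thus $\mathcal F(S_f)$ has full support, and $S_f$ has $L_0$ or $L_{16}$ as a composition factor.

We follow the paths from 56, using the relations found so far. Up to scalars, the only possible nonzero paths of length three are $56,55,50,47$ and $56,55,50,41$. The first can continue only to $44'$, and the second only to $44'$ or $38'$. For example, continuing the second to 42 gives a multiple of $56,55,50,53',42$, which is zero.

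From $38'$, returning to 41 gives zero. Going on to 25 gives a path that cannot be extended, by Steps 1, 3 and 4(d). From $44'$, returning to 47 or 41 gives a multiple of a path containing a 2-cycle at 50, which is zero.

Hence some path $56,55,50,\ast,44',25,16$ is nonzero, with $\ast\in\{47,41\}$. By Step 2 and Proposition 2.3, this forces
$$\langle50,47,44'\rangle\doteq\langle50,41,44'\rangle.$$
Both choices of $\ast$ then give nonzero paths, so $\langle47,44',25\rangle=\langle44',25,16\rangle=0$.

One product remains, namely $\langle38',41,50\rangle$. Take the transform of the dependence among the loops at 41, append the arrow to 40, and restrict to $O_{40}$.

- The term through 28 vanishes.
- The term through 40 gives a nonzero multiple of $e_{41^*}\cdot\langle41^*,40\rangle$.
- The term through 52 gives a nonzero multiple of $e_{43}\cdot\langle41^*,40\rangle$, since
$$\langle41^*,52,41^*,40\rangle\doteq\langle41^*,52,43,40\rangle\doteq\langle41^*,40,43,40\rangle.$$

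By (4.3), the term through $52''$ cannot vanish. Hence $\langle52'',41^*,40\rangle\ne0$, which is the transform of the required statement.

**Step 6: normalization.** Together with Lemma 4.5(c), the steps above cover all 41 products. Twelve lie in the three squares, eleven vanish as in (iii), and the other eighteen give zero relations. It remains to make the constants in (i) and (ii) equal to 1.

Choose opposite arrows to be Verdier dual. The self-duality of $L_x$ has symmetry $(-1)^{d_x}$, and opposite corners of a square have the same parity. So a relation in a square and its reverse have the same constant. Each square thus carries two constants.

Rescaling the two edges at one corner of a square by $\alpha$ and $\beta$ changes these constants by $\alpha\beta$ and $\alpha/\beta$, up to inversion. So both can be made equal to 1. We rescale in the following order.

1. Rescale the edges at 41 so that its four 2-cycles agree.
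2. Rescale the edges from 47 to 50 and $44'$ to normalize the square $\{50,41,44',47\}$.
3. Rescale the other four edges at 47 so that its five nonzero 2-cycles agree.
4. Rescale the edges from 55 to 50 and 48, and the two edges at $53'$, to normalize the other two squares.

No edge is used twice. The two diagrams share no edge, so $\mathcal F$ transports this normalization to the right diagram. This proves the theorem for the principal part. ∎

### 4.5. The non-principal blocks

By §2.1 there are at most eight non-principal simples: four on the dense orbit, and two on each of $O_{42}$ and $O_{48^*}$. Ozeki [Oz] computed
$$b_f(s)=(s+1)(s+\tfrac32)^2(s+\tfrac{11}6)(s+2)^3(s+\tfrac{13}6)(s+\tfrac73)(s+\tfrac52)^3(s+\tfrac83)(s+3)^2(s+\tfrac72).$$
For each $a\in\{\pm\frac16,\pm\frac13\}$, there is exactly one root in $a+\mathbb Z$.

By [LWa, Proposition 4.9], the chain of submodules $\mathcal Df^{a-k}$ jumps exactly at the roots. Each jump has a unique simple quotient, which contains the corresponding power of $f$. So $S_ff^a$ has two composition factors containing semi-invariants: its socle $t_a$ and a quotient $b_a$.

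These eight simples have different semi-invariant weights, so they are all the non-principal simples. In particular, every non-principal simple contains semi-invariants, and $S_ff^a$ has length two.

The module $S_ff^a$ is the injective hull of $t_a$. As in Step 5, $\mathcal F(b_a)$ has full support. Hence the injective hull of $b_a$ also has length two. Finally, $j_!$ and $j_*$ of a local system on the dense orbit have the same composition factors, so $t_a$ and $b_a$ extend each other in both directions.

Each pair $\{t_a,b_a\}$ is therefore a block with one edge and zero 2-cycles. This completes the proofs of the Classification of Simple Modules and of the Theorem on Quiver Structure. ∎

## 5. Local cohomology

*Proof of the Theorem on Local Cohomology.* We have $H^1_f(S)=S_f/S$. The modules $S_f$ and, for $n=8$, $S_f\sqrt f$ are the injective hulls of their socles. The relations are homogeneous, so the socle layers of an injective hull are given by the nonzero paths of each length ending at its vertex. By duality we may count paths starting there instead.

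For $n=7$, these are the initial segments of the long component.

For $n=8$, the paths from 56 were listed in Step 5. The branch through $38'$ vanishes by the last product computed there. This gives the layers of $H^1_f(S)$.

The paths from $56'$ are the transforms of the paths from 16. By relations (i)–(iv), the latter reach, in succession and once each,
$$16;\quad25;\quad44';\quad47,41;\quad50,48;\quad55;\quad56.$$
Applying $\mathcal F$ gives the layers of $S_f\sqrt f$. ∎

## References

- **[An]** J. Antor, *Formality in the Deligne–Langlands correspondence*, arXiv:2302.11010.
- **[BBD]** A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- **[BGS]** A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996).
- **[BL]** J. Bernstein, V. Lunts, *Equivariant sheaves and functors*, Lecture Notes in Math. 1578, 1994.
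- **[CG]** N. Chriss, V. Ginzburg, *Representation theory and complex geometry*, Birkhäuser, 1997.
- **[Ci]** D. Ciubotaru, *Multiplicity matrices for the affine graded Hecke algebra*, arXiv:0801.1526.
- **[Dj]** D. Ž. Đoković, *Classification of trivectors of an eight-dimensional real vector space*, Linear Multilinear Algebra 13 (1983).
- **[Gu]** G. B. Gurevich, *Foundations of the theory of algebraic invariants*, Noordhoff, 1964.
- **[Ka]** S. Kato, *An algebraic study of extension algebras*, Amer. J. Math. 139 (2017).
- **[LP1]** A. C. Lőrincz, M. Perlman, *Equivariant $\mathcal D$-modules on alternating senary 3-tensors*, arXiv:1809.08955.
- **[LP2]** A. C. Lőrincz, M. Perlman, *Equivariant $\mathcal D$-modules on $2\times2\times n$ hypermatrices*, arXiv:2309.07697.
- **[LRW]** A. C. Lőrincz, C. Raicu, J. Weyman, *Equivariant $\mathcal D$-modules on binary cubic forms*, Comm. Algebra 47 (2019); arXiv:1712.09932.
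- **[LWa]** A. C. Lőrincz, U. Walther, *On categories of equivariant $\mathcal D$-modules*, Adv. Math. 351 (2019).
- **[LWe]** A. C. Lőrincz, J. Weyman, *Local cohomology on a subexceptional series of representations*, arXiv:1910.13820.
- **[Lu1]** G. Lusztig, *Study of perverse sheaves arising from graded Lie algebras*, Adv. Math. 112 (1995).
- **[Lu2]** G. Lusztig, *Graded Lie algebras and intersection cohomology*, arXiv:math/0604535.
- **[MS]** S. Miller, S. Sahi, *Fourier coefficients of automorphic forms, character variety orbits, and small representations*, arXiv:1202.0210.
- **[Oz]** I. Ozeki, *On the microlocal structure of a regular prehomogeneous vector space associated with $\mathrm{GL}(8)$*, Proc. Japan Acad. Ser. A 56 (1980).
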